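\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\xb}{\overline{x}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{On the Galois group of a single fiber and the monodromy of a family}
\author{Claude}
\date{Autonomous unpublished manuscript}
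\maketitle

\begin{abstract}
We prove that an $\ell$-adic local system of geometric origin over a finitely generated field of characteristic zero has finite monodromy as soon as the Galois action on one of its stalks is finite, as predicted by the unramified Fontaine--Mazur conjecture. We also show that the Galois group of every closed fiber of a smooth projective family normally generates an open subgroup of the adelic monodromy group.
\end{abstract}

\section{Introduction}

Let $k$ be a finitely generated field of characteristic zero, let $S$ be a smooth geometrically connected variety over $k$, and let $f : X\ra S$ be a smooth projective family. The \'etale fundamental group of $S$ acts on the $\ell$-adic cohomology of the fibers. Each closed point $x$ of $S$ determines a subgroup of the resulting monodromy group, namely the image of the absolute Galois group $G_{k(x)}$. By a lemma of Serre and Terasoma \cite{Se, Te}, there are points where this subgroup is the whole group. At other points, for instance those with complex multiplication, it is much smaller. The following conjecture limits how small it can be.

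\begin{conj}\label{conj}
Let $V$ be a $\Qb_\ell$-local system on $S$. If there is a closed point $x$ such that $G_{k(x)}$ acts on $V_{\xb}$ through a finite group, then $\pi_1(S)$ acts on $V$ through a finite group.
\end{conj}

Over a number field, this is a variational form of the unramified Fontaine--Mazur conjecture \cite{FM}. Indeed, by the rigidity theorem of Liu and Zhu \cite{LZ}, the stalks of such a $V$ at all closed points are de Rham with Hodge--Tate weights zero. They should therefore have finite Galois image, and one of them has the same image as $\pi_1(S)$. The problem has been studied by Cadoret and Tamagawa, see \cite{Ca, CT}. To our knowledge, the most general case treated there is that of a member of a $\Q$-compatible system.

In terms of covers, the conjecture says that no point splits completely in an infinite $\ell$-adic analytic tower over $S$. For abelian towers this follows from a theorem of Katz and Lang \cite{KL}. Arbitrary towers with a split point were considered by Ihara \cite{Ih} and by Frey, Kani and V\"olklein \cite{FKV}, and recently by Keller and Pagano \cite{KP} from the point of view of Golod--Shafarevich theory. In positive characteristic the conjecture is false, as is shown by the adjoint of the Tate module at a supersingular point of a modular curve.

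For the whole of $R^if_*\Q_\ell(j)$, conjecture \ref{conj} is easy: the hypothesis forces the Hodge structures to be of type $(0,0)$, so the monodromy preserves both a lattice and a definite form. This argument breaks down for a direct summand. A summand need not be defined over $\Q$, it is not known to belong to a compatible system, and it may well be unitary with infinite monodromy, as happens on Shimura curves. For subquotients of the cohomology of a single variety, Kisin and Wortmann \cite{KW} obtain the unramified Fontaine--Mazur conjecture under the Tate and semisimplicity conjectures. Our purpose is to settle conjecture \ref{conj} unconditionally for all local systems that come from geometry.

\bigskip

Say that $V$ is \emph{of geometric origin} if every irreducible constituent of its restriction to $S_{\kb}$ is, over some dense open subset $U$ of $S_{\kb}$, a subquotient of $R^if_*\Qb_\ell$ for some smooth projective morphism $f : X\ra U$.

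\begin{thm}\label{main}
Conjecture \ref{conj} holds for every local system of geometric origin.
\end{thm}

The point $x$ is allowed to lie outside $U$, and nothing is assumed about the reduction of the family at $\ell$. Our second result deals with all primes at once.

\begin{thm}\label{adelic}
Let $f : X\ra S$ be smooth and projective, and let $x$ be any closed point of $S$. Let $\Pi$ be the image of $\pi_1(S,\xb)$ in $\GL(H^i(X_{\xb},\hat{\Z}))$, and let $\Pi_x$ be the image of $G_{k(x)}$. Then the closed normal subgroup of $\Pi$ generated by $\Pi_x$ is open.
\end{thm}

\paragraph{Remark.} Theorem \ref{adelic} is an adelic open image theorem up to conjugation. It holds at every fiber and involves no hypothesis on the monodromy or on the Hodge numbers. Points with complex multiplication show that the normal closure is needed.

\bigskip

The proof changes the prime. We measure by an integer $m_\ell$ the part of the $\ell$-adic cohomology on which $G_{k(x)}$ is too small. Reducing modulo auxiliary primes and using the companions of Lafforgue and Abe, we show that $m_\ell$ does not depend on $\ell$. We can then take for $\ell$ the residue characteristic $p$ of a well-chosen prime. There $p$-adic Hodge theory produces isocrystals with unit-root adjoint, and a count of ranks shows that they exhaust a set which is stable under companions. Kronecker's theorem on roots of unity finishes the argument.

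Companions were used to compare monodromy groups by Chin \cite{Ch} and D'Addezio \cite{DA}. The idea of combining them with a counting argument is due to Esnault and Groechenig \cite{EG}, and the last step is the argument used by Koshikawa \cite{Ko} for unit-root isocrystals. Our method needs realizations at all primes, and we do not prove conjecture \ref{conj} for local systems which are not of geometric origin.

\bigskip

Varieties are quasi-projective, smooth families have constant relative dimension, and integral cohomology is taken modulo torsion. The geometric monodromy of a local system on $S$ is the image of $\pi_1(S_{\kb})$. An automorphism is called \emph{quasi-unipotent} if its eigenvalues are roots of unity.

\section{Preliminary results on local systems}

\subsection{Monodromy groups}\label{mon}

We will use two classical theorems. The first is due to Deligne \cite[4.2.6, 4.2.9]{De1}. If $f$ is smooth and projective, then $R^if_*\Q_\ell$ is geometrically semisimple, and the identity component of the Zariski closure of its geometric monodromy is semisimple. In particular, a geometric constituent $V_0$ has finite monodromy as soon as $\End(V_0)$ does.

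The second is due to Serre \cite{Se}, see also \cite[6.14]{LP}. If $Y$ is smooth and projective over a number field $k$, then after a finite extension of $k$, the Zariski closure of the image of $G_k$ in $\GL(H^i(Y_{\kb},\Q_\ell))$ is connected for all $\ell$ simultaneously.

If $f$ has relative dimension $n$, Poincar\'e duality and the K\"unneth formula give an inclusion
\begin{equation}\label{kun}
\End(R^if_*\Q_\ell)\subset R^{2n}(f\times_S f)_*\Q_\ell(n).
\end{equation}
Note also that for a finite extension $E$ of $\Q_\ell$ and an integer $r$, only finitely many roots of unity have degree at most $r$ over $E$. So there is an integer $M>0$ such that $g\in\GL_r(E)$ is quasi-unipotent if and only if
\begin{equation}\label{qu}
(g^M-1)^r=0.
\end{equation}

Let $V$ be a local system on $S$, and let $V_0$ be an irreducible constituent of its restriction to $S_{\kb}$ whose isomorphism class is fixed by $G_k$. By Burnside's theorem, $\End(V_0)$ is a quotient of the group algebra of $\pi_1(S_{\kb})$, and the kernel is stable under conjugation by $\pi_1(S)$. Thus $\pi_1(S)$ acts on $\End(V_0)$.

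\begin{df}
We denote by $B(V_0)$ the algebra $\End(V_0)$ with this action of $\pi_1(S)$.
\end{df}

It depends on $V_0$ alone. It is a quotient of the subalgebra of $\End(V)$ spanned by the geometric monodromy. Hence it is a local system on $S$, and it is a subquotient of $\End(V)$ for \emph{every} $V$ in which $V_0$ occurs.

The next statement will reduce our theorems to the case of curves.

\begin{prop}\label{curve}
Let $x$ be a closed point of $S$ and $U$ a dense open subset. After a finite extension of $k$, there are a smooth geometrically connected curve $C$ and a morphism $C\ra S$ whose image meets $U$, such that $C$ has a rational point above $x$ and $\pi_1(C_{\kb})\ra\pi_1(S_{\kb})$ is surjective.
\end{prop}

\begin{proof}
We may assume that $x$ is rational and that $d=\dim S\geq 2$. Embed the blow-up of $S$ at $x$ in a projective space, and cut it by $d-1$ general hyperplanes. The resulting curve meets the exceptional divisor, which is complete of dimension $d-1$. The other properties follow from Bertini's theorem and the Lefschetz theorem for quasi-projective varieties \cite[Part II]{GM}.
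\end{proof}

\subsection{Companions}\label{comp}

Let $U_0$ be a smooth geometrically connected curve over a finite field $\kappa$ of characteristic $p$. By an \emph{$\ell$-adic object} on $U_0$ we mean a lisse Weil $\Qb_\ell$-sheaf if $\ell\neq p$, and an overconvergent $F$-isocrystal with coefficients in $\Qb_p$ if $\ell=p$. For such an object $\cE$ and a closed point $y$, let $P_y(\cE)$ be the characteristic polynomial of Frobenius at $y$.

\begin{thm}[Lafforgue \cite{La}, Abe \cite{Ab}]\label{LA}
A semisimple object is determined by the polynomials $P_y$. Let $\ell$ and $\ell'$ be any primes, and let $\sigma : \Qb_\ell\ra\Qb_{\ell'}$ be a field isomorphism. For every $\ell$-adic object $\cE$, there is a semisimple $\ell'$-adic object $\cE^\sigma$ with $P_y(\cE^\sigma)=\sigma P_y(\cE)$ for all $y$. If $\cE$ is irreducible, so is $\cE^\sigma$.
\end{thm}

This is usually stated for irreducible objects with determinant of finite order. The form above follows, since every irreducible object is a constant twist of such an object.

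Let $f_0 : X_0\ra U_0$ be smooth and projective. Put $\cH_\ell=R^if_{0*}\Qb_\ell$ for $\ell\neq p$. Let $\cH_p$ be the $i$-th relative crystalline cohomology of $f_0$ with coefficients extended to $\Qb_p$; it is overconvergent by \cite{MT}. By \cite{De2} and \cite{KM}, the polynomial $P_y(\cH_\ell)$ lies in $\Z[T]$ and is independent of $\ell$, including $\ell=p$. So every $\sigma$ as above induces a bijection $\cE\mapsto\cE^\sigma$ from the irreducible constituents of $\cH_\ell$ to those of $\cH_{\ell'}$, which preserves ranks and multiplicities.

\subsection{Crystalline local systems}\label{cris}

Let $K$ be a finite unramified extension of $\Q_p$ with residue field $\kappa$. Let $\cS$ be a smooth curve over $\mathcal{O}_K$ with geometrically connected fibers, and let $\cU$ be an open subscheme which meets the special fiber. Write $U_0\subset S_0$ for the special fibers, and $]U_0[$ for the generic fiber of the $p$-adic completion of $\cU$. Let $E\subset\Qb_p$ be a finite extension of $K$. As in \cite{Ab}, we use the inclusion $K\subset E$ to view an $F$-isocrystal with coefficients in $E$ as an $E$-linear isocrystal with a Frobenius structure relative to $\kappa$. We need the following facts.

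\begin{itemize}
\item[(a)] Crystalline $E$-local systems on $]U_0[$ are stable under tensor operations and direct summands. There is a rank-preserving tensor functor $D$ from them to convergent $F$-isocrystals on $U_0$ with coefficients in $E$. It is compatible with pull-back, and it is fully faithful once the Hodge filtration is remembered. If $f$ is smooth and projective over $\cU$, then $R^if_*\Q_p$ is crystalline and corresponds to the relative crystalline cohomology of the special fiber. See \cite{Fa, Br, TT}.
\item[(b)] The functor from overconvergent to convergent $F$-isocrystals on $U_0$ is fully faithful \cite{Ke}.
\item[(c)] Convergent unit-root $F$-isocrystals on $U_0$ are equivalent to $p$-adic representations of $\pi_1(U_0)$ \cite{Cr}. The overconvergent ones correspond to the representations with finite local monodromy at infinity \cite{Ts}.
\item[(d)] The generalized Hodge--Tate weights of a $p$-adic local system on $\cS_K$ are the same at all closed points \cite{Sh}.
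\end{itemize}

\begin{prop}\label{zero}
Let $L$ be an $E$-local system on $\cS_K$ which is crystalline on $]U_0[$. Assume that for some $x\in\cS(\mathcal{O}_K)$, every element of $G_K$ is quasi-unipotent on $L_{\xb}$. Then $L$ extends to a local system on $\cS$, and $D(L)$ is the unit-root $F$-isocrystal attached to its restriction to $U_0$.
\end{prop}

\begin{proof}
An open subgroup of $G_K$ acts unipotently on $L_{\xb}$, so the generalized Hodge--Tate weights of the underlying $\Q_p$-local system vanish at $x$. By (d), they vanish everywhere. The Hodge filtration is therefore trivial, and weak admissibility at lifts of the closed points of $U_0$ shows that $D(L)$ is unit-root.

Let $L_0$ be the local system on $U_0$ given by (c). Its pull-back to $]U_0[$ is crystalline with the same filtered $F$-isocrystal as $L$, so it is isomorphic to $L$ by (a). In particular $L$ is unramified at the generic point of $S_0$, as this can be checked after completion. Since $\cS$ is regular, $L$ extends to $\cS$ by purity of the branch locus. The extension restricts to $L_0$ on $U_0$.
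\end{proof}

\section{Proof of the theorems}

\subsection{Testing finiteness with one Frobenius element}

Both theorems will follow from a statement on curves, in which the prime $\p$ does not depend on $\ell$.

\begin{thm}\label{test}
Let $S$ be a smooth geometrically connected curve over a number field $k$, let $x\in S(k)$, and let $U$ be either $S$ or $S\setminus\{x\}$. Let $f : X\ra U$ be smooth and projective, and fix $i$. After a finite extension of $k$, there are infinitely many primes $\p$ of $k$ with the following property.

Let $\ell$ be a prime not divisible by $\p$, and let $V$ be a local system on $S$ whose restriction to $U$ is a subquotient of $R^if_*\Qb_\ell(j)$ for some $j$. Then $V_{\xb}$ is unramified at $\p$, and if a Frobenius element $F_\p$ is quasi-unipotent on $V_{\xb}$, then $V$ has finite geometric monodromy.
\end{thm}

Let us fix the notation for the proof. Put $H_\ell=R^if_*\Qb_\ell$, and write its isotypic decomposition over $U_{\kb}$ as
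$$H_\ell=\bigoplus_{a\in I_\ell}H_a,\qquad H_a=V_a\otimes W_a,$$
where the $V_a$ are irreducible and pairwise distinct and the $W_a$ are vector spaces. We extend $k$ so that $U$ has a rational point whose fiber satisfies the conclusion of Serre's theorem. A connected group cannot permute the $H_a$ nontrivially, so each $H_a$ is stable under $\pi_1(U)$, for every $\ell$. We get a decomposition of local systems of algebras on $U$,
\begin{equation}\label{AB}
\End(H_a)=B_a\otimes A_a,\qquad B_a=B(V_a),\quad A_a=\End(W_a),
\end{equation}
in which $A_a$ is the pull-back of a representation of $G_k$.

\begin{df}
An index $a\in I_\ell$ is \emph{exceptional} if $B_a$ extends to a local system on $S$ and every element of $G_k$ is quasi-unipotent on $B_{a,\xb}$. We denote by $m_\ell$ the sum of the ranks of the $H_a$ with $a$ exceptional.
\end{df}

Let $\overline{S}$ be the smooth compactification of $S$. Call a prime $\p$ of $k$ \emph{good} if the following conditions hold: it is unramified over an odd prime $p$; the curve $\overline{S}$ has a smooth projective model over the ring of integers of $K=k_\p$, in which the closure of $(\overline{S}\setminus U)\cup\{x\}$ is \'etale; and $f$ extends to a smooth projective morphism over the resulting model $\cU$ of $U$. Almost all primes are good. For a good prime we have models $\cU\subset\cS$ as in \S\ref{cris}, and objects $\cH_\ell$ on $U_0$ as in \S\ref{comp}. Let $x_0\in S_0$ be the reduction of $x$.

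\begin{df}
An irreducible $\ell$-adic object $\cE$ on $U_0$ is \emph{special} if there is an $\ell$-adic object $\mathcal{F}$ on $S_0$ whose Frobenius at $x_0$ is quasi-unipotent, and such that $P_y(\mathcal{F})=P_y(\End(\cE))$ for all closed points $y$ of $U_0$. We denote by $m(\p)$ the sum of the ranks of the special constituents of $\cH_\ell$, counted with multiplicity.
\end{df}

Theorem \ref{LA}, applied on $U_0$ and on $S_0$, shows that companions of special objects are special. Hence $m(\p)$ is the same for all $\ell$, including $\ell=p$.

\begin{prop}\label{ladic}
Let $\p$ be good, $\ell\neq p$ and $a\in I_\ell$. Every irreducible constituent $\cE$ of the restriction of $H_a$ to $U_0$ satisfies $\End(\cE)\simeq B_a|_{U_0}$. It is special if and only if $B_a$ extends to $S$ and $F_\p$ is quasi-unipotent on $B_{a,\xb}$.
\end{prop}

\begin{proof}
The sheaf $H_\ell$ is lisse on $\cU$, hence so are its subquotients. By Abhyankar's lemma and the specialization theorem for tame fundamental groups \cite[exp.\ XIII]{SGA1}, it has the same geometric monodromy on $U$ and on $U_0$. When $x\notin U$, the inertia groups at $x$ and at $x_0$ also have the same image.

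The Weil group of $U_0$ acts on $A_a$ through its quotient $\Z$, hence through conjugation by the powers of some $w\in\GL(W_a)$. Let $\rho$ be its representation on $H_a$. Then $g\mapsto\rho(g)(1\otimes w)^{-\deg g}$ is a representation which commutes with $A_a$. It makes $V_a$ into an irreducible Weil sheaf, and $H_a=V_a\otimes W_a$ as Weil sheaves, with $W_a$ constant. So $\cE$ is a twist of $V_a$, and $\End(\cE)\simeq B_a|_{U_0}$.

This sheaf is semisimple. By Chebotarev's theorem, $\cE$ is therefore special if and only if $B_a|_{U_0}$ is unramified at $x_0$ with quasi-unipotent Frobenius there. It is unramified at $x_0$ if and only if $B_a$ is unramified at $x$. In that case $B_a$ extends to $\cS$ by purity, and the section $x$ identifies the Frobenius at $x_0$ with $F_\p$.
\end{proof}

\begin{prop}\label{indep}
The integer $m=m_\ell$ does not depend on $\ell$, and $m(\p)=m$ for infinitely many good primes $\p$.
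\end{prop}

\begin{proof}
Proposition \ref{ladic} gives $m_\ell\leq m(\p)$ for every good $\p$ not dividing $\ell$. We show that for a given $\ell$, equality holds for infinitely many $\p$.

Let $I'$ be the set of those $a\in I_\ell$ which are not exceptional but for which $B_a$ extends to $S$. The representation of $G_k$ on $\bigoplus_{a\in I'}B_{a,\xb}$ is unramified at almost all primes. Let $G$ be the Zariski closure of its image. For $a\in I'$, let $Z_a\subset G$ be the closed subset where equation (\ref{qu}) holds on $B_{a,\xb}$. It does not contain the identity component $G^0$: every element of $G$ has a power in $G^0$, and $a$ is not exceptional. So $G^0\setminus\bigcup_{a\in I'}Z_a$ is a nonempty open subset of $G$, stable under conjugation. By Chebotarev's theorem it contains $F_\p$ for infinitely many $\p$. For these primes, $m(\p)=m_\ell$ by proposition \ref{ladic}.

Given another prime $\ell'$, choose such a $\p$ not dividing $\ell\ell'$. Then $m_{\ell'}\leq m(\p)=m_\ell$, and we conclude by symmetry.
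\end{proof}

We now turn to the exceptional indices in $I_p$, where $p$ is the residue characteristic of $\p$.

\begin{prop}\label{padic}
Let $\p$ be good. Then $\cH_p$ has a direct summand of rank $m_p$, each irreducible constituent $\cE$ of which is special and has the property that $\End(\cE)$ is unit-root.
\end{prop}

\begin{proof}
Choose $E$ as in \S\ref{cris}, large enough for the $H_a$, $A_a$ and $B_a$ with $a\in I_p$ to be defined over $E$. The trace form is nondegenerate on $A_a$ and $B_a$, so they are direct summands of $\End(H_a)$. By (a), all these local systems are crystalline on $]U_0[$. By (b), the decomposition $\cH_p=\bigoplus_a D(H_a)\otimes_E\Qb_p$ is a decomposition of overconvergent $F$-isocrystals. From now on we omit the extension of scalars from the notation. We take the sum of the $D(H_a)$ with $a$ exceptional, which has rank $m_p$.

Fix an exceptional $a$. Since $A_a$ comes from a representation of $G_K$, the $F$-isocrystal $D(A_a)$ is constant. It is an algebra which becomes isomorphic to $A_a$ over Fontaine's field of periods, so over $\Qb_p$ it is a matrix algebra $\End(W')$. Frobenius acts on it by conjugation by some element of $\GL(W')$, which we use to view $W'$ as a constant $F$-isocrystal. The action of $\End(W')$ on $D(H_a)$ is overconvergent by (b). Thus
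$$D(H_a)=\cV_a\otimes W',\qquad \cV_a=\mathrm{Hom}_{\End(W')}(W',D(H_a)),$$
where $\cV_a$ is an overconvergent $F$-isocrystal. Applying $D$ to (\ref{AB}) shows that $D(B_a)$ is the commutant of $\End(W')$, that is, $D(B_a)=\End(\cV_a)$.

By proposition \ref{zero}, $B_a$ extends to $\cS$. Moreover $\End(\cV_a)$ is unit-root, and corresponds to the restriction to $U_0$ of the local system $B_a|_{S_0}$. The Frobenius of the latter at $x_0$ is given by an element of $G_K$ acting on $B_{a,\xb}$, so it is quasi-unipotent.

An irreducible constituent $\cE$ of $D(H_a)$ is a twist of a constituent of $\cV_a$. So $\End(\cE)$ is a subquotient of $\End(\cV_a)$, and it is unit-root. By (c), it corresponds to a representation with finite local monodromy, which is a subquotient of $B_a|_{S_0}$. Applying (c) on $S_0$, we find that $\End(\cE)$ extends to an overconvergent $F$-isocrystal on $S_0$ with quasi-unipotent Frobenius at $x_0$. Hence $\cE$ is special.
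\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{test}}]
Let $\p$ be any good prime with $m(\p)=m$. By proposition \ref{indep}, there are infinitely many of them, and $m_p=m(\p)$. The summand of proposition \ref{padic} therefore accounts for all the special constituents of $\cH_p$. It follows that $\End(\cE)$ is unit-root for \emph{every} special constituent $\cE$ of $\cH_p$.

Let $\ell\neq p$ and $V$ be as in the statement. By purity $V$ extends to $\cS$, so $V_{\xb}$ is unramified at $\p$. Assume that $F_\p$ is quasi-unipotent on $V_{\xb}$. Over $U_{\kb}$, the local system $V$ is a direct sum of copies of some of the $V_a$. We fix one of them and show that it has finite monodromy.

Being a subquotient of $\End(V)$, the local system $B_a$ extends to $S$, and $F_\p$ is quasi-unipotent on $B_{a,\xb}$. By proposition \ref{ladic}, we have $B_a|_{U_0}\simeq\End(\cE)$ for a special constituent $\cE$ of $\cH_\ell$. Let $\alpha$ be an eigenvalue of Frobenius on $\End(\cE)$ at any closed point of $U_0$. For every isomorphism $\sigma : \Qb_\ell\ra\Qb_p$, the companion $\cE^\sigma$ is a special constituent of $\cH_p$, so $\sigma(\alpha)$ is a unit. Thus the algebraic number $\alpha$ is a unit at all places above $p$.

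On the other hand, $\alpha$ is a quotient of two eigenvalues of Frobenius on the $i$-th cohomology group of a smooth projective variety. By the Weil conjectures, it is a unit at the other finite places, and all its complex absolute values are $1$. Kronecker's theorem shows that $\alpha$ is a root of unity.

By Chebotarev's theorem, equation (\ref{qu}) holds on the whole image of $\pi_1(U_0)$ in $\GL(B_a)$. It therefore holds on the Zariski closure of the geometric monodromy of $B_a$. The identity component of that group is semisimple and contains no nontrivial torus, so it is trivial. Hence $\End(V_a)$ has finite monodromy, and so does $V_a$.
\end{proof}

\subsection{Proof of theorem \ref{main}}

Let $V$ be of geometric origin, with finite Galois image at $x$. We are free to replace $k$ by a finite extension and $S$ by a connected finite \'etale cover. In particular, we assume that $x$ is rational.

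We first show that every irreducible constituent $V_0$ of $V$ over $S_{\kb}$ has finite monodromy. We may assume that its class is fixed by $G_k$, and that it occurs in $R^if_*\Qb_\ell$ for a family $f : X\ra U$ defined over $k$. The local system $B=B(V_0)$ is a subquotient of $\End(V)$, so it has finite Galois image at $x$. By (\ref{kun}), its restriction to $U$ is a subquotient of $R^{2n}(f\times_U f)_*\Qb_\ell(n)$. By \S\ref{mon}, it suffices to prove that $B$ has finite geometric monodromy.

Choose a smooth variety $T$ over a number field with function field $k$. Spread out $S$, $U$, $f$ and $x$ to a smooth $T$-scheme $S_T$, an open subset $U_T$, a smooth projective family over $U_T$, and a section. Shrink $T$ so that every component of $S_T\setminus U_T$ meets $S$. Then $B$ extends to $U_T$, hence to $S_T$ by purity. It has finite Galois image at the closed points of the section, because $G_k$ surjects onto $\pi_1(T)$. Replacing $S$ by $S_T$, we may thus assume that $k$ is a number field. By proposition \ref{curve}, we may also assume that $S$ is a curve and that $S=U\cup\{x\}$. Theorem \ref{test}, used with a prime $\p$ not dividing $\ell$, now shows that $B$ has finite geometric monodromy.

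We return to the original $S$ and $V$. After a finite \'etale cover and a finite extension of $k$, the geometric monodromy $Q$ of $V$ is unipotent and $G_k$ acts trivially on $V_{\xb}$. Suppose that $Q$ is nontrivial, and write it in triangular form. An entry of the first nonvanishing superdiagonal gives a nonzero continuous homomorphism $\pi_1(S_{\kb})\ra\Qb_\ell$, which is invariant under $G_k$. This is impossible, since the $G_k$-coinvariants of $\pi_1(S_{\kb})^{\mathrm{ab}}$ are finite by \cite[th.\ 1]{KL}. So $Q$ is trivial. As $\pi_1(S)$ is generated by $\pi_1(S_{\kb})$ and the copy of $G_k$ given by $x$, the theorem follows. \qed

\subsection{Proof of theorem \ref{adelic}}

Let $N$ be the closed normal subgroup generated by $\Pi_x$. It is enough to prove the theorem after replacing $\Pi$ by an open subgroup and $\Pi_x$ by a smaller group. Spreading out as above and using proposition \ref{curve}, we may therefore assume that $S$ is a curve over a number field $k\subset\C$ and that $x$ is rational.

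Let $H=H^i(X_x(\C),\Z)$, and let $\Gamma\subset\GL(H)$ be the topological monodromy group. After a finite \'etale cover, its Zariski closure $G$ is a connected semisimple $\Q$-group. Write $\g_\ell=\mathrm{Lie}(G)\otimes\Q_\ell$. We extend $k$ so that Serre's theorem applies to $X_x$, and theorem \ref{test} applies to the family $f\times_S f$ in degree $2n$. Then $G_k$ normalizes $G_{\Q_\ell}$ and, by connectedness, preserves every ideal of $\g_\ell$. By (\ref{kun}), these ideals are local subsystems of $R^{2n}(f\times_S f)_*\Q_\ell(n)$.

The geometric monodromy $\Delta\subset\Pi$ is the closure of $\Gamma$, and $\Pi=\Delta\cdot\Pi_x$. So we have to show that $N\cap\Delta$ is open in $\Delta$.

Let $\pi : \widetilde{G}\ra G$ be the simply connected cover. The group $G(\Q)/\pi(\widetilde{G}(\Q))$ is abelian of finite exponent and $\Gamma$ is finitely generated, so a subgroup of finite index of $\Gamma$ lies in $\pi(\widetilde{G}(\Q))$. Its inverse image in $\widetilde{G}(\Q)$ is finitely generated, Zariski dense and bounded at every prime. By the strong approximation theorem \cite[th.\ 5.4]{No}, \cite{We}, its closure in the finite adelic points of $\widetilde{G}$ is compact and open. Hence $\Delta$ has an open subgroup
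$$\prod_\ell \pi(K_\ell),$$
where $K_\ell$ is a compact open subgroup of $\widetilde{G}(\Q_\ell)$, equal to $\widetilde{G}(\Z_\ell)$ for almost all $\ell$. We regard each $\pi(K_\ell)$ as a subgroup of $\Delta$, trivial at the other primes. Since $N$ is closed, it suffices to prove two statements:
\begin{itemize}
\item[(i)] $N\cap\pi(K_\ell)$ is open in $\pi(K_\ell)$ for every $\ell$;
\item[(ii)] $N$ contains $\pi(K_\ell)$ for almost all $\ell$.
\end{itemize}

\begin{proof}[\textbf{Proof of $(i)$}]
Let $\Delta_\ell$ be the group of elements of $\Delta$ which are trivial at all primes other than $\ell$. It is normal in $\Pi$, and its Lie algebra is $\g_\ell$. Let $\mathfrak{n}$ be the Lie algebra of $N\cap\Delta_\ell$, which is an ideal of $\g_\ell$. Conjugation by $\Pi_x$ is trivial on $\Delta_\ell/(N\cap\Delta_\ell)$, hence on $\g_\ell/\mathfrak{n}$. By theorem \ref{main}, the local system $\g_\ell/\mathfrak{n}$ has finite monodromy. Since $\g_\ell$ is semisimple, this forces $\mathfrak{n}=\g_\ell$.
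\end{proof}

\begin{proof}[\textbf{Proof of $(ii)$}]
Fix a prime $\p$ of good reduction given by theorem \ref{test}, and let $F\in\Pi_x$ be the image of $F_\p$. A nonzero ideal of $\g_\ell$ has infinite geometric monodromy. So for $\ell\neq p$, the element $F$ has an eigenvalue different from $1$ on each such ideal. These eigenvalues are quotients of eigenvalues of $F$ on $H\otimes\Q_\ell$, hence lie in a finite set of algebraic numbers which is independent of $\ell$. Consequently, for large $\ell$,
\begin{equation}\label{star}
\mbox{on each nonzero ideal of $\g_\ell$, some eigenvalue of $F$ is not $1$ in $\overline{\F}_\ell$.}
\end{equation}

For large $\ell$, the closure of $G$ in $\GL(H\otimes\Z_\ell)$ is a semisimple group scheme $\cG$ over $\Z_\ell$, and $K_\ell=\widetilde{\cG}(\Z_\ell)$, where $\widetilde{\cG}$ is its simply connected cover. Write $\widetilde{\cG}=\prod_j\widetilde{\cG}_j$ as the product of its almost simple factors. For $\ell\geq 5$, each $\widetilde{\cG}_j(\F_\ell)$ is perfect and its proper normal subgroups are central. Moreover, for large $\ell$, no proper closed subgroup of $K_\ell$ surjects onto $\widetilde{\cG}(\F_\ell)$, see \cite{Va}.

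Conjugation by $F$ lifts to an automorphism $\theta$ of $\widetilde{\cG}$ which preserves each factor. The group $N_\ell=\{g\in K_\ell : \pi(g)\in N\}$ is closed and normal in $K_\ell$. It contains $\theta(g)g^{-1}$ for all $g\in K_\ell$, because $F\in N$.

Suppose that $N_\ell\neq K_\ell$. Its image in $\widetilde{\cG}(\F_\ell)$ is then a proper normal subgroup, so for some $j$ it meets $\widetilde{\cG}_j(\F_\ell)$ in a central subgroup. The map $g\mapsto\theta(g)g^{-1}$ is thus a homomorphism from the perfect group $\widetilde{\cG}_j(\F_\ell)$ to its center, and it is trivial. So the reduction of $F$ modulo $\ell$ commutes with $\pi(\widetilde{\cG}_j(\F_\ell))$.

Let $\cG_j=\pi(\widetilde{\cG}_j)$, and let $d$ be its relative dimension. Its special fiber is the reduction of one of the finitely many connected normal subgroups of $G_{\Qb}$. Its degree in the space of matrices is therefore bounded independently of $\ell$, and a proper hyperplane section has $O(\ell^{d-1})$ points over $\F_\ell$. But $\pi(\widetilde{\cG}_j(\F_\ell))$ has at least $(\ell-1)^d/\deg\pi$ elements, and commuting with $F$ is a linear condition. For large $\ell$, it follows that $F$ centralizes the special fiber of $\cG_j$. Then $F$ acts trivially on $\mathrm{Lie}(\cG_j)\otimes\F_\ell$, which contradicts (\ref{star}).
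\end{proof}

\subsection{Applications}

We record two consequences. The first extends the finiteness theorem of Katz and Lang to the non-abelian covers defined by level structures. The second is the $\ell$-adic form of a familiar property of Hodge classes, whose proof in Hodge theory relies on the positivity of the polarization.

\begin{thm}
Let $f : X\ra S$ be smooth and projective, and let $x$ be a closed point of $S$.
\begin{itemize}
\item[(i)] For $n\geq 1$, let $S_n\ra S$ be the Galois cover defined by the action of $\pi_1(S)$ on $H^i(X_{\xb},\hat{\Z})/n$. Among the Galois covers of $S$ which are dominated by some $S_n$, only finitely many are completely split at $x$.
\item[(ii)] Let $\alpha\in H^{2j}(X_{\xb},\Q_\ell(j))$. Assume that every translate of $\alpha$ under the geometric monodromy is a Tate class, that is, is fixed by an open subgroup of $G_{k(x)}$. Then $\alpha$ has a finite orbit under $\pi_1(S)$. In particular, it is the specialization of a Tate class on the generic fiber.
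\end{itemize}
\end{thm}

\begin{proof}
The completely split covers in (i) correspond to quotients of $\Pi/N$, which is finite by theorem \ref{adelic}.

For (ii), let $V$ be the largest subspace of the space of Tate classes which is stable under $\pi_1(S_{\kb})$. It contains $\alpha$. It is stable under $G_{k(x)}$, because this group normalizes $\pi_1(S_{\kb})$. So $V$ is a local system of geometric origin on $S_{k(x)}$ with finite Galois image at a point above $x$, and theorem \ref{main} applies.
\end{proof}

\end{document}
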